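# Anti-Persistence, Periodicity and Reflected Scaling of Eigenmodes in a Long-Memory Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-horizon behaviour of the eigenmodes (principal component time series) of $N$ return series of length $L$, as $N$ and $L$ grow proportionally. The returns consist of a cross-correlated Gaussian component with Hurst exponent $H\in(\frac12,1)$, noise of weaker memory, and a fixed number of common factors of arbitrary size and dynamics.

We prove that all but $o(N)$ eigenmodes have the reflected exponent $1-H$. At every horizon $1\ll q\ll L$, their rescaled partial sums converge to fractional Brownian motion of index $1-H$. Their variance ratios therefore decay as $q^{1-2H}$, and their rescaled-range and detrended fluctuation exponents converge to $1-H$. Persistent returns thus produce eigenmodes that appear to be mean-reverting. A finite-sample inequality also limits calendar effects in any eigenmode whose eigenvalue has close neighbours.

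## 1 Introduction

Diagonalising a sample covariance matrix replaces a large set of correlated time series by uncorrelated ones. In finance these eigenmodes are read as the returns of risk factors, and their dynamics as properties of the market. However, the portfolio weights are estimated from the same returns to which they are applied. When the number of stocks is comparable to the number of days, this can change the dynamics.

Wilcox and Gebbie [1] examined the eigenmodes of the Johannesburg Stock Exchange (JSE). They found calendar effects only outside the Wishart range, and signs of long memory in the leading modes. Inside the range, the mean variance ratio fell from about 0.9 at two days to below 0.5 at 150 days. Frøseth [2] reports a similar decline in a related statistic for U.S. portfolios, and fits a model with an anti-persistent factor. Neither study gives a limit theory for sample eigenmodes in high dimension.

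The theory of large persistent panels has concentrated on the top of the spectrum: the largest eigenvalues [3, 4], spurious factors [5] and factor estimation [6]. For the bulk, the closest work is that of Ledoit and Péché [7], who computed averaged overlaps between sample and population eigenvectors. Individual bulk eigenvectors are now known to have Gaussian projections [8] and concentrated quadratic forms [9, 10]. Applied to eigenmodes, these theorems require independent, identically distributed stocks, and a temporal covariance that is bounded apart from finitely many spikes. This excludes long memory and cross-correlation.

We allow both, together with arbitrary common factors, and identify the scaling limit of the eigenmode as a process. The limit is fractional Brownian motion of index $1-H$. In the simplest case of our model, every portfolio chosen in advance is persistent, while almost every eigenmode is anti-persistent. To our knowledge, this reflection has not been established before, even for independent stocks.

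## 2 The Model and Eigenmodes

### 2.1 Covariance Matrices and Eigenmode Time Series

Let $L/N\to Q\in(1,\infty)$. The $N\times L$ matrix of returns is

$$R=AG+M+S. \tag{1}$$

The letters $c,C$ denote positive constants independent of $L$. We assume the following.

- **(A1)** The rows of $G$ are independent, centred, stationary Gaussian series with autocovariances $\frac1{2\pi}\int_{-\pi}^{\pi}e^{ij\omega}f(\omega)\,d\omega$. Here $f(\omega)=|\omega|^{1-2H}f_0(\omega)$ and $\frac12<H<1$. The function $f_0$ is even, bounded above and away from zero, and continuous at $0$, with $f_0(0)=1$. We write $B_L$ for the covariance matrix of a row.
- **(A2)** $A$ is a deterministic $N\times N$ matrix with $AA^T\ge I$ and $\operatorname{tr}AA^T\le CN$.
- **(A3)** $M$ is independent of $G$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\mathbb E\,M^TM\le L(\varepsilon B_L+C_\varepsilon I)$ for all $L$.
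- **(A4)** $S$ is deterministic, with rank at most a fixed number $r$.

Up to scale, (A1) includes fractional Gaussian noise and stationary, invertible long-memory ARFIMA series. Assumption (A2) permits a market eigenvalue of order $N$. Assumption (A3) holds if the rows of $M$ are centred and stationary, with average spectral density at most $C|\omega|^{1-2H'}$ for some $H'<H$. These rows may be non-Gaussian, heterogeneous and mutually dependent. The size of $S$ is unrestricted, so it may contain trends and calendar effects. Random factors independent of $(G,M)$ are covered by conditioning.

Let $\Pi$ be the orthogonal projection onto the space $\mathcal T\subset\mathbb R^L$ of vectors with zero sum, and put $X=R\Pi$. The sample covariance matrix $XX^T/L$ has, almost surely, eigenvalues $\lambda_1>\dots>\lambda_N>0$. We set $\lambda_k=0$ for $k>N$. We give the unit eigenvectors $u_k$ independent fair signs and define the *standardised eigenmodes*

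$$z_k(t)=\lambda_k^{-1/2}\sum_{i=1}^N u_k(i)X_{it}.$$

Each has sample mean 0 and sample variance 1. The vector $v_k=z_k/\sqrt L$ is a unit eigenvector of $W=X^TX/L$.

From now on $X,M,S,W$ act on $\mathcal T$. Let $B$ be the compression of $B_L$ to $\mathcal T$, and let $P=B^{-1}$. By (A1), $B\ge cI$ and $\operatorname{tr}B\le CL$. Put

$$|g|_B^2=\langle g,Bg\rangle,\qquad |w|_*^2=\langle \Pi w,P\Pi w\rangle,\qquad \hat w(\omega)=\sum_tw(t)e^{i\omega t}.$$

Parseval's identity and pointwise maximisation give

$$|w|_*^2=\sup_{g\in\mathcal T}\big(2\langle w,g\rangle-|g|_B^2\big)\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|\hat w|^2}{f}. \tag{2}$$

Throughout, $K$ is uniform on $\{1,\dots,N\}$ and independent of the data. A statement that holds for mode $K$ with probability tending to one therefore holds for all but $o_P(N)$ modes.

Our limit statements hold for arbitrary deterministic sequences of test vectors satisfying their hypotheses. By conditioning and passing to subsequences, they also hold for random test vectors that are independent of the data and of $K$, and that satisfy the hypotheses in probability.

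### 2.2 Random Matrix Estimates for Eigenvalues and Eigenvectors

Write $\Delta_{k,j}=L(\lambda_k-\lambda_{k+j})$ and $\Lambda=\lambda_{\lceil N/2\rceil}$. The first lemma adapts the delocalisation argument of Erdős, Schlein and Yau [11]. The inverse covariance enters through a conditional variance.

**Lemma 1.** *For nonzero $w\in\mathcal T$, $k+j\le N+1$ and $t>0$,*

$$\mathbb P\big(\lambda_k\langle w,z_k\rangle^2>t\,\Delta_{k,j}^2|w|_*^2\big)\le\mathbb P(\chi_j^2<1/t). \tag{3}$$

*For large $L$,*

$$\mathbb E\,\frac{\langle w,(I+W)^{-1}w\rangle}{1+\Lambda}\le C|w|_*^2. \tag{4}$$

*Proof.* Take $|w|=1$, and put $\xi=Xw$ and $X_w=X(I-ww^T)$. Let $\mu_l,u_l'$ be the decreasing eigenvalues and unit eigenvectors of $X_wX_w^T/L$, and put $\xi_l=\langle u_l',\xi\rangle$.

Given $M$ and $X_w$, the vector $\xi$ is Gaussian with covariance $AA^T/|w|_*^2\ge I/|w|_*^2$. By Anderson's inequality [12], shifting a centred Gaussian vector cannot increase the probability of a centred ball. Hence a sum of $j$ of the $\xi_l^2$ stochastically dominates $\chi_j^2/|w|_*^2$.

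Since $XX^T=X_wX_w^T+\xi\xi^T$, we have $\lambda_{l+1}<\mu_l<\lambda_l$ almost surely, and

$$(\lambda_k-\mu_l)\langle u_l',u_k\rangle=\xi_l\langle\xi,u_k\rangle/L,\qquad \langle\xi,u_k\rangle=\sqrt{\lambda_k}\,\langle w,z_k\rangle .$$

Expanding $|u_k|^2$ and $\langle \xi,u_k\rangle$ in the basis $(u'_l)$ gives

$$\frac1{\lambda_k\langle w,z_k\rangle^2}=\sum_l\frac{\xi_l^2}{L^2(\lambda_k-\mu_l)^2},\qquad \frac1L\sum_l\frac{\xi_l^2}{\lambda_k-\mu_l}=1. \tag{5}$$

Keeping only the terms $k\le l<k+j$ in the first sum proves (3). Schur's complement formula gives

$$\langle w,(I+W)^{-1}w\rangle=\Big(1+\frac1L\sum_l\frac{\xi_l^2}{1+\mu_l}\Big)^{-1}\le\frac{(1+\Lambda)L}{\sum_{l\ge N/2}\xi_l^2}.$$

Now (4) follows from $\mathbb E(1/\chi^2_j)=1/(j-2)$. ∎

Expanding (4) in the eigenvectors of $W$ yields

$$\mathbb E\,\frac{\langle w,z_K\rangle^2}{(1+\lambda_K)(1+\Lambda)}\le C|w|_*^2. \tag{6}$$

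Since $z_k\in\mathcal T$, both (3) and (6) extend to all $w\in\mathbb R^L$. The lower bound on spacings in the next lemma follows an idea of Nguyen, Tao and Vu [13].

**Lemma 2.** *For fixed $j$, the variables $\Lambda$, $\lambda_K$, $1/\lambda_K$, $\Delta_{K,j}$ and $1/\Delta_{K,1}$ are $O_P(1)$. The same holds when $X$ is restricted to a deterministic hyperplane of $\mathcal T$.*

*Proof.* Let $n\in\{L-1,L-2\}$ be the dimension of the space on which $X$ acts. We have $\mathbb E\|X-S\|_F^2\le CL^2$ and $\lambda_{k+r}\le\|X-S\|_F^2/(kL)$. So $\lambda_{\lceil\eta N\rceil}=O_P(1)$ for each $\eta>0$. Also $\sum_{k\ge\eta N}\Delta_{k,j}\le jL\lambda_{\lceil\eta N\rceil}$. This bounds $\Lambda$, $\lambda_K$ and $\Delta_{K,j}$.

Given $M$, the entries of $X$ are jointly Gaussian with covariance at least $cI$. So the squared distance $d_i^2$ from row $i$ to the span of the other rows stochastically dominates $c\chi^2_{n-N+1}$. The identity $\operatorname{tr}(XX^T)^{-1}=\sum_id_i^{-2}$ [14] then gives $\mathbb E(1/\lambda_K)\le C$.

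For the last claim, fix $a>0$ and consider the event

$$\Omega=\{\lambda_K\ge a,\ \Delta_{K,5}\le1/a,\ K\le N-4,\ \Delta_{K,1}\le\delta\}.$$

Take an orthonormal basis $e_1,\dots,e_n$ and put $p_i=\langle e_i,z_K\rangle^2$. Then $\sum_i p_i=L$ and $|e_i|_*\le C$. By (3) with $j=1$ and $j=5$ respectively,

$$\mathbb P(\Omega,\ p_i>\delta)\le C_a\delta^{1/2},\qquad \mathbb E[p_i^2;\Omega]\le C_a.$$

By Cauchy–Schwarz, $L\,\mathbb P(\Omega)=\sum_i\mathbb E[p_i;\Omega]\le n(\delta+C_a\delta^{1/4})$. Let $\delta\to0$ and then $a\to0$. ∎

The next two lemmas are deterministic. Given real numbers $t_1,\dots,t_n$, call the index $k$ *$\rho$-isolated* if $|t_k-t_l|\ge2\rho$ for all $l\ne k$.

**Lemma 3.** *Let $\psi(\zeta)=\sum_l\alpha_l/(t_l-\zeta)$, where $\alpha_l\ge0$ and $\sum_l\alpha_l=1$. For $u>0$, at most $40/(\rho u)$ of the $\rho$-isolated indices satisfy $\max_{|\zeta-t_k|=\rho}|\psi(\zeta)|>u$.*

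*Proof.* Boole's identity [15] states that $\{x\in\mathbb R:|\psi(x)|>y\}$ has Lebesgue measure $2/y$. For isolated $k$, the intervals $[t_k+\rho/2,t_k+\rho]$ are disjoint. So all but $8/(\rho u)$ of them contain a point $x_k$ with $|\psi(x_k)|\le u/2$. On the circle $|\zeta-t_k|=\rho$,

$$|\psi(\zeta)-\psi(x_k)|\le8\rho\sum_l\frac{\alpha_l}{\max(\rho,|t_l-t_k|)^2}.$$

Summed over isolated $k$, the right side is at most $16/\rho$. It therefore exceeds $u/2$ for at most $32/(\rho u)$ of them. ∎

**Lemma 4.** *Let $T$ be symmetric, with eigenvalues $t_k$ and unit eigenvectors $a_k$. Let $\tilde T=T+VDV^T$, where $V$ has $p$ orthonormal columns and $D$ is symmetric with $\|D\|\le\varepsilon\le\frac14$. For all but $C_p\varepsilon^{1/3}/\rho$ of the $\rho$-isolated indices $k$, the matrix $\tilde T$ has exactly one eigenvalue in $(t_k-\rho,t_k+\rho)$, and its unit eigenvector $\tilde a$ satisfies*

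$$\min_\pm|V^T(\tilde a\pm a_k)|^2\le4\rho\,\varepsilon^{1/3}.$$

*Proof.* Put $\Psi(\zeta)=V^T(T-\zeta)^{-1}V$. By Lemma 3 and polarisation, $\|\Psi\|\le\varepsilon^{-1/3}$ on $|\zeta-t_k|=\rho$, apart from the stated number of indices. On such a circle $\|D\Psi\|\le\frac12$. Hence no matrix $T+sVDV^T$ with $0\le s\le1$ has an eigenvalue on the circle, and each has exactly one inside it. Moreover,

$$V^T(\tilde T-\zeta)^{-1}V-\Psi=-\Psi D(I+\Psi D)^{-1}\Psi$$

has norm at most $2\varepsilon^{1/3}$ there. Integrating around the circle gives $\|xx^T-yy^T\|\le2\rho\varepsilon^{1/3}$ for $x=V^T\tilde a$ and $y=V^Ta_k$. Finally, $|x-y|\,|x+y|\le2\|xx^T-yy^T\|$. ∎

## 3 Periodicity, Serial Correlation and Long Memory

The diagnostics used in [1] include the variance ratio of Lo and MacKinlay [16], Hurst's rescaled range [17] and detrended fluctuation analysis (DFA) [18]. All are built from partial sums over windows, so one functional limit theorem treats them together.

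The form of the answer can be guessed from [7], whose overlap kernel decays as $1/b$ when the population eigenvalue $b$ is formally sent to infinity. This suggests that, near frequency zero, a bulk eigenmode has the reciprocal spectrum $1/f$, familiar from inverse autocorrelations [19]. The proof below does not use this extrapolation.

For a horizon $q$ and starting date $s$, define a path in $C[0,1]$ by linear interpolation of

$$Z_{k,s}(i/q)=q^{H-1}\sum_{t=s+1}^{s+i}z_k(t),\qquad i=0,\dots,q.$$

The symbol $\operatorname{avg}_s$ denotes the average either over all $s\in\{0,\dots,L-q\}$ or over the multiples of $q$ in that set. Let $\mathcal B$ be fractional Brownian motion of index $1-H$, normalised by

$$\mathbb E\,\mathcal B(1)^2=\kappa^2:=\frac1{2\pi}\int_{\mathbb R}|e^{ix}-1|^2|x|^{2H-3}dx.$$

**Theorem (reflection of the Hurst exponent).** *Assume (A1)–(A4). There are random amplitudes $\sigma_1,\dots,\sigma_N>0$, not depending on $q$, with $\sigma_K+1/\sigma_K=O_P(1)$ and the following property. Let $q\to\infty$ with $q/L\to0$, and let $\Phi:C[0,1]\to\mathbb R$ be continuous with $|\Phi(z)|\le C(1+\|z\|_\infty^2)$. Then*

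$$\operatorname{avg}_s\Phi(Z_{K,s}/\sigma_K)\longrightarrow\mathbb E\,\Phi(\mathcal B)\quad\text{in probability.} \tag{7}$$

The average in (7) runs over dates within a single eigenmode. There is no averaging across modes. We construct the amplitudes in Section 3.1 and prove the theorem in Section 3.2.

### 3.1 Power Spectra of Eigenmodes

Let $I_k(\omega)=|\hat z_k(\omega)|^2/L$ be the periodogram. Apply (2) and (3), with $j=3$, to its cosine and sine parts. For every $k\le N-2$ we obtain

$$\mathbb E\,\frac{\lambda_kI_k(\omega)}{\Delta_{k,3}^2}\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sin^2(L(\nu-\omega)/2)}{L\sin^2((\nu-\omega)/2)}\,\frac{d\nu}{f(\nu)}. \tag{8}$$

This finite-sample bound holds for any spectral density bounded away from zero and any signal $M+S$ independent of $G$. For white noise the right side is 1. Thus, however strong a calendar effect may be, it is unlikely to produce a large peak in a mode with eigenvalue of order one and spacing of order $1/L$. This gives a mechanism for the confinement of calendar effects observed in [1].

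The next lemma bounds the power from below.

**Lemma 5.** *Let $w\in\mathcal T$ be a unit vector with $Sw=0$, and put $b=|w|_B^2$. If $b|w|_*^2\le C$, then $1/\langle w,z_K\rangle^2=O_P(b)$.*

*Proof.* Use the notation of Lemma 1, and put $\psi(\zeta)=L^{-1}\sum_l\xi_l^2/(\zeta-\mu_l)$. Since $b\ge c$, (A2) and (A3) give $\mathbb E|\xi|^2\le CLb$.

Apply Lemma 2 to the $\mu_l$, Lemma 3 to a multiple of $\psi$, and the $\chi_1^2$ bound to $\xi_K$. For suitable constants $\delta,u,\tau>0$, the following then hold with probability as close to one as we wish:

- $K$ is $\delta/L$-isolated for the $\mu_l$;
- $|\psi|\le ub$ on the circle $|\zeta-\mu_K|=\delta/L$;
- $\xi_K^2\ge\tau b$.

On this event $(\zeta-\mu_K)(\psi(\zeta)-1)$ is analytic in the disc and equals $\xi_K^2/L$ at its centre. By Schwarz's lemma, it differs from that value by at most $2(ub+1)|\zeta-\mu_K|$. By (5), it vanishes at any $\lambda_l$ in the disc. Hence

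$$L\min_l|\lambda_l-\mu_K|\ge\min\Big(\delta,\frac{\tau b}{2(ub+1)}\Big),$$

which is bounded away from zero. By interlacing, the $\mu_l$ nearest to $\lambda_K$ is $\mu_K$ or $\mu_{K-1}$. So $L\min_l|\lambda_K-\mu_l|$ is also bounded away from zero in probability.

Let $\mathcal G=\{k\le N:L\min_l|\lambda_k-\mu_l|\ge\delta'\}$. By interlacing, the eigenvalues indexed by $\mathcal G$ are at least $2\delta'/L$ apart. Thus (5) gives

$$\sum_{k\in\mathcal G}\frac1{\lambda_k\langle w,z_k\rangle^2}\le\frac{4|\xi|^2}{\delta'^2}=O_P(Lb).$$

For small $\delta'$, the event $K\in\mathcal G$ has probability close to one. Markov's inequality and $\lambda_K=O_P(1)$ finish the proof. ∎

To define the amplitudes, we need a large space of low-frequency vectors. Let $\ell=\lfloor\sqrt L\rfloor$. Consider the vectors $g\in\mathcal T$ that are constant on each of the first $\ell$ blocks of length $\ell$ and vanish elsewhere. They form a space of dimension $\ell-1$. The Fourier transform of a block has modulus at least $2\ell/\pi$ for $|\omega|\le\pi/\ell$. Integrating over this interval gives $|g|_B^2\ge c\ell^{2H-1}|g|^2$.

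So $B$ has at least $\ell-1$ eigenvalues in $[c\ell^{2H-1},CL]$. Some interval $[b_L,2b_L]$ with $b_L\to\infty$ therefore contains at least $c\sqrt L/\log L$ of them. Let $\mathcal E$ consist of those $g$ in the span of the corresponding eigenvectors for which $Sg=SBg=0$. Its dimension $d$ tends to infinity. For a $B$-orthonormal basis $e_1,\dots,e_d$ of $\mathcal E$, set

$$\sigma_k^2=\frac1d\sum_{i=1}^d\langle Be_i,z_k\rangle^2. \tag{9}$$

Since $|Bg|_*=|g|_B$, (6) gives $\sigma_K=O_P(1)$. For the reverse bound, take $g$ uniformly distributed on the $B$-unit sphere of $\mathcal E$. Lemma 5 applies to $w=Bg/|Bg|$, for which both $b$ and $|Bg|^2$ lie in $[b_L,2b_L]$. It gives $1/\langle Bg,z_K\rangle^2=O_P(1)$. The mean of $\langle Bg,z_K\rangle^2$ over $g$ is $\sigma_K^2$, so $1/\sigma_K=O_P(1)$.

### 3.2 Low-Frequency Fluctuations of Eigenmodes

Call a sequence $g=g_L\in\mathcal T$ *slow* if $|g|_B=O(1)$, $|g|\to0$ and $Sg=0$. By (A3), slow vectors satisfy $|Mg|^2/L\to0$ in probability. The $B$-unit vectors of $\mathcal E$ are slow.

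The main step is to rotate the Gaussian noise among slow directions. This preserves the law of the data. It can change $W$ by a matrix of large norm, but in suitable coordinates it is a small perturbation of bounded rank.

**Lemma 6.** *Fix $m$. Let $g_1,\dots,g_m$ be slow and $B$-orthonormal, and put $\beta_k=(\langle Bg_i,z_k\rangle)_{i\le m}$. For every orthogonal $m\times m$ matrix $O$ and bounded Lipschitz function $\varphi$,*

$$\mathbb E\,\varphi(\beta_K)-\mathbb E\,\varphi(O\beta_K)\to0.$$

*Proof.* Because of the random signs, we may take $\varphi$ to be even.

*Step 1: the rotation.* Write $X=AG_0B^{1/2}+M+S$, where $G_0$ is a standard Gaussian matrix acting on $\mathcal T$. Let $\Theta$ have the orthonormal columns $B^{1/2}g_i$, and put $U=I+\Theta(O-I)\Theta^T$. Then $U$ is orthogonal and $\Theta^TU=O\Theta^T$. The matrix

$$\tilde X=AG_0UB^{1/2}+M+S$$

has the same law as $X$. We mark its eigenvalues and eigenvectors with tildes. Put

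$$Y=\frac{XB^{-1/2}}{\sqrt L},\quad M'=\frac{(M+S)B^{-1/2}}{\sqrt L},\quad \tilde Y=Y+M'(U^T-I),\quad\tilde P=UPU^T.$$

Then $\tilde XB^{-1/2}/\sqrt L=\tilde YU$. Hence $y_k=B^{1/2}v_k$ and $\tilde y_k=UB^{1/2}\tilde v_k$ satisfy

$$Y^TYy_k=\lambda_kPy_k,\qquad \tilde Y^T\tilde Y\tilde y_k=\tilde\lambda_k\tilde P\tilde y_k,\qquad\langle y_k,Py_k\rangle=\langle \tilde y_k,\tilde P\tilde y_k\rangle=1.$$

Also $\beta_k=\sqrt L\,\Theta^Ty_k$ and $O\tilde\beta_k=\sqrt L\,\Theta^T\tilde y_k$.

*Step 2: a change of coordinates.* Define

$$J=\begin{pmatrix}Y\\P^{1/2}\end{pmatrix},\qquad\tilde J=\begin{pmatrix}\tilde Y\\P^{1/2}U^T\end{pmatrix},\qquad\Gamma=(J^TJ)^{-1/2}.$$

Since $\Gamma^2=B^{1/2}(I+W)^{-1}B^{1/2}$, inequality (4) with $w=Bg_i$ gives $\|\Gamma\Theta\|=O_P(1)$. Next,

$$\tilde J\Gamma-J\Gamma=\begin{pmatrix}M'\Theta\\P^{1/2}\Theta\end{pmatrix}(O^T-I)\,\Theta^T\Gamma .$$

The first factor has squared Frobenius norm $\sum_i(|Mg_i|^2/L+|g_i|^2)=o_P(1)$. So $\tilde J\Gamma$ differs from the isometry $J\Gamma$ by a matrix of rank at most $m$ and norm $o_P(1)$. It follows that

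$$E=\Gamma\tilde J^T\tilde J\Gamma-I\qquad\text{and}\qquad\Gamma(\tilde P-P)\Gamma$$

both have rank at most $2m$ and norm $o_P(1)$. Put

$$\tilde\Gamma=\Gamma(I+E)^{-1/2},\qquad T=\Gamma P\Gamma,\qquad\tilde T=\tilde\Gamma^T\tilde P\tilde\Gamma.$$

As $\|T\|\le1$, the difference $\tilde T-T$ has rank at most $6m$ and norm $o_P(1)$.

We have $\Gamma(Y^TY+P)\Gamma=I=\tilde\Gamma^T(\tilde Y^T\tilde Y+\tilde P)\tilde\Gamma$. Hence $T$ has eigenvalues $t_k=1/(1+\lambda_k)$ and unit eigenvectors $a_k=\sqrt{t_k}\,\Gamma^{-1}y_k$. The same formulas hold with tildes. Therefore

$$\beta_k=\sqrt{L/t_k}\;\Theta^T\Gamma a_k,\qquad O\tilde\beta_l=\sqrt{L/\tilde t_l}\;\Theta^T\tilde\Gamma\tilde a_l. \tag{10}$$

*Step 3: matching the modes.* Fix $\eta>0$. By Lemma 2, there is $\delta>0$ such that $K$ is $\delta/L$-isolated for the $t_k$ with probability at least $1-\eta-o(1)$. Apply Lemma 4 with $\rho=\delta/L$, letting $V$ span the ranges of $\tilde T-T$ and $\Gamma\Theta$.

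This gives an injective map $k\mapsto l(k)$, defined on all but $o_P(N)$ of the isolated indices $k\le N$. We have $l(k)\le N$, because $1$ is an eigenvalue of $T$ and so $\tilde t_{l(k)}<1$. Uniformly over these indices,

$$|\tilde t_{l(k)}-t_k|\le\delta/L,\qquad\min_\pm\sqrt L\,|\Theta^T\Gamma(\tilde a_{l(k)}\pm a_k)|=o_P(1).$$

In addition,

$$\frac1N\sum_lL\,|\Theta^T(\tilde\Gamma-\Gamma)\tilde a_l|^2\le\frac LN\|\Theta^T\Gamma\|_F^2\,\|(I+E)^{-1/2}-I\|^2=o_P(1).$$

Since $1/t_K=O_P(1)$, (10) now gives $O\tilde\beta_{l(K)}=\pm\beta_K+o_P(1)$ whenever $l(K)$ is defined. By injectivity,

$$|\mathbb E\,\varphi(\beta_K)-\mathbb E\,\varphi(O\tilde\beta_K)|\le2\eta\|\varphi\|_\infty+o(1).$$

Finally, $\tilde\beta_K$ has the law of $\beta_K$, and $\eta$ is arbitrary. ∎

**Lemma 7.** *If $g$ is slow and $|g|_B\to\nu$, then $\langle Bg,z_K\rangle/\sigma_K$ converges in law to $\mathcal N(0,\nu^2)$.*

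*Proof.* The case $\nu=0$ follows from (6), so we may assume $|g|_B=1$. Let $\mathcal E'$ be the subspace of $\mathcal E$ that is $B$-orthogonal to $g$. It has codimension at most one. By (6), replacing $\mathcal E$ by $\mathcal E'$ in (9) changes $\sigma_K^2$ by $O_P(1/d)$.

Choose a uniformly random $B$-orthonormal frame $h_1,\dots,h_m$ in $\mathcal E'$. The first $m$ coordinates of a uniform point on a high-dimensional sphere are, after scaling, asymptotically standard Gaussian. So $(\langle Bh_i,z_K\rangle/\sigma_K)_{i\le m}$ is asymptotically standard Gaussian and independent of $\sigma_K$. Put

$$s_m^2=\frac1{m-1}\sum_{i=2}^m\langle Bh_i,z_K\rangle^2.$$

Apply Lemma 6 to $(g,h_1,\dots,h_m)$, with $O$ exchanging the first two coordinates. Since $\sigma_K$ and $1/\sigma_K$ are tight, $\langle Bg,z_K\rangle/s_m$ has the same limit law as $\langle Bh_1,z_K\rangle/s_m$. This is Student's law with $m-1$ degrees of freedom. Also $s_m^2/\sigma_K^2$ converges in law to $\chi^2_{m-1}/(m-1)$. Let $m\to\infty$. ∎

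**Proof of the Theorem.** Let $s,s'$ be independent uniform starting dates. Their distances from each other and from the ends of the sample, divided by $q$, tend to infinity in probability.

*Step 1: approximating windows.* For a compactly supported step function $h$ on $\mathbb R$, define

$$h_s(t)=\int_{t-1}^th\Big(\frac{x-s}q\Big)dx,\qquad |h|_\pm^2=\frac1{2\pi}\int_{\mathbb R}|\hat h(x)|^2|x|^{\pm(2H-1)}dx,$$

where $\hat h$ is the Fourier transform. By the spectral representation of fractional Brownian motion, $|h|_+^2=\operatorname{Var}\int h\,d\mathcal B$. The support of $h_s$ lies inside the sample with probability tending to one. We replace $h_s$ by zero when it does not.

We have $q^{-1}e^{-ixs/q}\hat h_s(x/q)\to\hat h(x)$, and summation by parts gives $|\hat h_s(\omega)|\le C\min(q,1/|\omega|)$. Let $\gamma$ be another such step function, with $\int\gamma=0$. Put $w_s=q^{H-1}h_s$ and $g_s=q^{-H}\gamma_s\in\mathcal T$. By (A1), (2) and dominated convergence,

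$$|g_s|\to0,\qquad|g_s|_B\to|\gamma|_-,\qquad\langle w_s,g_s\rangle\to\int h\gamma,\qquad\limsup|w_s|_*\le|h|_+.$$

Since $|w_s-Bg_s|_*^2=|w_s|_*^2-2\langle w_s,g_s\rangle+|g_s|_B^2$, it follows that

$$\limsup|w_s-Bg_s|_*^2\le\frac1{2\pi}\int_{\mathbb R}\big|\,|x|^{2H-1}\hat h-\hat\gamma\,\big|^2|x|^{1-2H}dx. \tag{11}$$

The right side can be made smaller than any $\varepsilon^2$. To see this, first approximate $|x|^{2H-1}\hat h$ in this weighted norm by a smooth Hermitian-symmetric function with compact support away from zero. That function is the transform of a real Schwartz function with zero integral. Approximate the latter in $L^1$ and $L^2$ by step functions with zero integral, and use $|\gamma|_-\le C(\|\gamma\|_1+\|\gamma\|_2)$. For such a choice, $|\gamma|_-$ is within $\varepsilon$ of $|h|_+$.

*Step 2: removing the factors.* Suppose $g'_{s'}$ is built in the same way from a function $\gamma'$. Then $\langle g_s,Bg'_{s'}\rangle$ is the Fourier transform, at $(s-s')/q$, of a function that converges in $L^1$. By the Riemann–Lebesgue lemma,

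$$\langle g_s,Bg'_{s'}\rangle\to0\quad\text{in probability.} \tag{12}$$

Put $\theta_s=B^{1/2}g_s$. By (12) with $\gamma'=\gamma$, every unit vector $e$ satisfies

$$\mathbb E\langle e,\theta_s\rangle^2\le\|\mathbb E\,\theta_s\theta_s^T\|_F=\big(\mathbb E\langle\theta_s,\theta_{s'}\rangle^2\big)^{1/2}\to0.$$

The row space of $SB^{-1/2}$ has dimension at most $r$, so the projection of $\theta_s$ onto it is $o_P(1)$. Subtract this projection. This changes $g_s$ by $o_P(1)$ in the $B$-norm, hence also in the Euclidean norm, and achieves $Sg_s=0$. The modified vectors are slow and still satisfy (11) and (12) in probability.

*Step 3: finite-dimensional distributions.* Given step functions $h,h'$, choose $\gamma,\gamma'$ as in Step 1 and apply Lemma 7 to $g_s+g'_{s'}$. By (12), the limiting variance is $|\gamma|_-^2+|\gamma'|_-^2$. By (6) and (11), the approximation error is $O_P(\varepsilon)$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$ gives

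$$q^{H-1}\langle h_s+h'_{s'},z_K\rangle/\sigma_K\ \Longrightarrow\ \mathcal N\big(0,|h|_+^2+|h'|_+^2\big).$$

By the Cramér–Wold theorem, the finite-dimensional distributions of $(Z_{K,s},Z_{K,s'})/\sigma_K$ converge to those of two independent copies of $\mathcal B$.

*Step 4: tightness and averaging.* A window $w$ of real length $\ell>0$, with fractional end weights, has $|\hat w(\omega)|\le C\min(\ell,1/|\omega|)$. So (2) gives

$$|w|_*^2\le C\ell^{2-2H}. \tag{13}$$

Choose $p>1/(2-2H)$, so that $p>1$, and an integer $j>2p$. For small $a>0$, the event

$$\Omega_a=\{\lambda_K\ge a,\ \sigma_K\ge a,\ \Delta_{K,j}\le1/a,\ K+j\le N+1\}$$

has probability close to one for all large $L$. By (3) and (13),

$$\mathbb E\big[\sigma_K^{-2p}|Z_{K,s}(\tau)-Z_{K,s}(\tau')|^{2p};\Omega_a\big]\le C_a|\tau-\tau'|^{2p(1-H)}.$$

Kolmogorov's criterion now gives tightness, together with

$$\mathbb E\big[\|Z_{K,s}/\sigma_K\|_\infty^{2p};\Omega_a\big]\le C_a. \tag{14}$$

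The pair in Step 3 therefore converges in $C[0,1]^2$. For bounded $\Phi$, put $\Phi_0=\Phi-\mathbb E\,\Phi(\mathcal B)$. Then

$$\mathbb E\big(\operatorname{avg}_s\Phi_0(Z_{K,s}/\sigma_K)\big)^2=\mathbb E\big[\Phi_0(Z_{K,s}/\sigma_K)\,\Phi_0(Z_{K,s'}/\sigma_K)\big]\to0.$$

This proves (7) for bounded $\Phi$. Truncation and (14) extend it to quadratic growth. ∎

### 3.3 Variance Ratios for the Eigenmodes

Up to the usual degrees-of-freedom factor, which tends to one, the variance ratio of mode $k$ is

$$\mathrm{VR}_k(q)=\frac1q\operatorname{avg}_s\Big(\sum_{t=s+1}^{s+q}z_k(t)\Big)^2.$$

Taking $\Phi(z)=z(1)^2$ in the theorem gives its asymptotics.

**Corollary 1.** *If $q\to\infty$ and $q/L\to0$, then*

$$\mathrm{VR}_K(q)=(\kappa^2+o_P(1))\,\sigma_K^2\,q^{1-2H}.$$

When $M=S=0$, a portfolio fixed in advance has a population variance ratio of order $q^{2H-1}$. So does the portfolio $u_k$ when it is applied to an independent sample. The decline in Corollary 1 is caused by estimating the weights in sample.

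The long memory is carried by the leading modes. Indeed, $\sum_k\lambda_k\mathrm{VR}_k(q)=q^{-1}\operatorname{avg}_s|X\mathbf 1_{(s,s+q]}|^2$, which has mean of order $Nq^{2H-1}$ when $M=S=0$. By (6) and (13), modes with eigenvalues below any fixed level contribute only $O_P(Nq^{1-2H})$.

An upper bound of the same order survives when the returns are standardised by their sample volatilities. Let $\bar v$ be the larger of 1 and the largest sample variance. The standardised panel satisfies $I+W^{\rm corr}\ge(I+W)/\bar v$. Hence (4) and (13) give

$$\frac1N\sum_k\frac{\mathrm{VR}^{\rm corr}_k(q)}{1+\lambda_k^{\rm corr}}=O_P\big(\bar v\,q^{1-2H}\big). \tag{15}$$

### 3.4 Rescaled Range and Detrended Fluctuation Analysis of Eigenmodes

Divide the sample into boxes of length $q$. Let $\mathrm{RS}_k(q)$ be the average over boxes of the range of the mean-adjusted partial sums of $z_k$. This is the rescaled range, with the standard deviation taken over the whole mode. Let $F_k(q)$ be the root-mean-square residual after fitting a line to the partial sums in each box.

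**Corollary 2.** *There are constants $\kappa_1,\kappa_2>0$, depending only on $H$, such that for $q\to\infty$ and $q/L\to0$,*

$$\mathrm{RS}_K(q)=(\kappa_1+o_P(1))\,\sigma_Kq^{1-H},\qquad F_K(q)=(\kappa_2+o_P(1))\,\sigma_Kq^{1-H}.$$

*Take a fixed number of such horizons, with the largest at least twice the smallest. The least-squares slope of $\log\mathrm{RS}_K$ or $\log F_K$ against $\log q$ converges in probability to $1-H$.*

*Proof.* For the range, let $\Phi(z)$ be the maximum minus the minimum of $z(\tau)-\tau z(1)$. For DFA, we have $F_k(q)^2=q^{2-2H}\operatorname{avg}_s\Phi_q(Z_{k,s})$, where

$$\Phi_q(z)=\min_{a,b}\frac1q\sum_{i=1}^q\big(z(i/q)-a-bi/q\big)^2\le\|z\|_\infty^2.$$

These functionals converge uniformly on compact subsets of $C[0,1]$ to $\Phi(z)=\min_{a,b}\int_0^1(z(\tau)-a-b\tau)^2d\tau$. Tightness and (14) allow us to replace $\Phi_q$ by $\Phi$ and apply (7). Both constants are positive because $\mathcal B$ is almost surely not affine. Since $\sigma_K$ does not depend on $q$, it affects only the intercept of each regression. ∎

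One minus either slope is thus a consistent estimator of $H$. It uses a single randomly chosen eigenmode and requires no estimate of the factors or of their number.

## 4 Conclusions

We have shown that principal component analysis reverses long memory in almost every eigenmode of a large panel. The exponent $H$ becomes $1-H$ at all horizons $1\ll q\ll L$, in the presence of cross-correlation, weaker-memory noise and arbitrary common factors. Together with (8), this gives one model in which three features reported in [1] arise: persistence at the top of the spectrum, declining variance ratios in the bulk, and no strong calendar peaks in the bulk. In-sample mean reversion of bulk eigenmodes is therefore not, by itself, evidence that any portfolio mean-reverts.

The theorem needs a Gaussian long-memory component in every stock. It covers all but $o(N)$ modes and does not evaluate their amplitudes. In these respects the results of [8–10] are more precise within their bounded-spectrum setting. For sample correlation matrices we proved only the upper bound (15), and missing data are not modelled.

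We analysed no data, and we do not claim that this mechanism generated the JSE results. Bid–ask bounce also lowers variance ratios, and the mean rescaled-range and DFA exponents in [1] were slightly above $\frac12$. The explanations can be separated by applying the estimated weights to fresh returns. Mean reversion present in the returns should survive this test, while mean reversion created by the eigendecomposition should not.
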